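\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tn}{\tilde n}

\begin{document}

\title{Spin Diffusion in a Spin-Polarized Fermi Gas\\
at Arbitrary Temperature and Polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the kinetic equation for the transverse spin-diffusion coefficient,
$D_\perp$, of a dilute Fermi gas with no restriction on the temperature $T$,
the Zeeman splitting $H$, or the spin-rotation parameter $\xi$. Earlier exact
solutions for the polarized Fermi gas require both spin components to be
degenerate. We find that
(a) in two dimensions the in-scattering part of the collision integral vanishes
identically for the spin current, which gives $D_\perp$ and $\xi$ as explicit
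integrals;
(b) in three dimensions this part is at most one third of the out-scattering
part, which gives a series for $D_\perp/(1-i\xi)$ whose relative error at order
$N$ is at most $3^{-N}$ for all $T$, $H$ and $\xi$; and
(c) several limits take closed form, including the $T^2$ term of $D_\perp$ at
finite polarization in three dimensions and the degenerate two-dimensional gas
at weak and at full polarization.
\end{abstract}

\maketitle

Since the work of Leggett and Rice~\cite{Leggett} it has been known that the
spin current in a polarized quantum fluid precesses about the molecular field.
The transverse current is therefore rotated away from the magnetization
gradient that drives it, by an amount measured by the spin-rotation parameter
$\xi$. Meyerovich~\cite{Meyerovich} identified a second effect. Collisions that
relax this current can use the whole shell between the two Fermi surfaces, so
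that $D_\perp$ stays finite as $T\to0$, while the longitudinal coefficient
$D_\parallel$ diverges.

The most complete solution of the problem is due to Golosov and
Ruckenstein~\cite{GR95}. They solved the $s$-wave kinetic equation of a
three-dimensional gas for $T,H\ll\epsilon_F$, adapting the method of Brooker and
Sykes~\cite{Brooker}, and found two crossovers, at $T\sim H$ and at $\xi\sim1$.
They later added the limit $T\to0$ at any polarization~\cite{GR98}, where the
variational result of Jeon and Mullin~\cite{Jeon} becomes exact. All of this
assumes that both spin components are degenerate. At general $T$ and $H$ the
equation has been treated with a one-parameter trial
function~\cite{Mullin,Enss}, which misses the second crossover. For the
\emph{unpolarized} three-dimensional gas, Kurkjian~\cite{Kurkjian} has recently
covered all temperatures by a numerical expansion in orthogonal polynomials. In
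two dimensions, Miyake and Mullin~\cite{Miyake} solved the longitudinal problem
in the degenerate limit, and other temperatures have been studied
variationally~\cite{Bruun,EKF,Enss}.

In this letter we remove both restrictions of Ref.~\cite{GR95}, $T\ll\epsilon_F$
and $H\ll\epsilon_F$, working as it does at weak coupling. The main results are
Eqs.~(\ref{eq:D2}) and (\ref{eq:G2}), which solve the two-dimensional problem
exactly, and Eqs.~(\ref{eq:series}) and (\ref{eq:error}), which solve the
three-dimensional problem by a series with a uniform error bound. Both follow
from collision kinematics and detailed balance. No expansion about a Fermi
surface is made.

Consider spin-$\frac12$ fermions with energy $\epsilon=p^2/2m$ and speed $v=p/m$
in $d$ dimensions, with a contact coupling $g$ and $\hbar=k_B=1$. For $d=3$,
$g=4\pi a/m$, where $a$ is the scattering length. For $d=2$ we write
$g=2\pi\lambda/m$, with $|\lambda|\ll1$. The equilibrium distributions
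$n^{\up,\dn}$ are Fermi functions with chemical potentials
$\mu_{\up,\dn}=\mu\pm H/2$ and densities $N_{\up,\dn}$. We take $T,H>0$ and treat
zero values as limits. Let
\[
\tn=1-n,\qquad \Delta=n^\up-n^\dn,\qquad s=n^\up+n^\dn,\qquad
M=N_\up-N_\dn,\qquad \Omega=gM .
\]
The collision integral for the $2\times2$ density matrix $\hat n$
is~\cite{Mullin,Enss}
\begin{equation}
\hat I_1=\frac{\pi g^2}{2}\int_c\Big\{
{\rm Tr}(\hat n_3\bar n_4)\,[1-\hat n_1,1-\bar n_2]_+
-{\rm Tr}\big[(1-\hat n_3)(1-\bar n_4)\big]\,[\hat n_1,\bar n_2]_+\Big\}.
\label{eq:coll}
\end{equation}
Here $\bar n={\rm Tr}\,\hat n-\hat n$, subscripts label the momenta,
$\vec p_4=\vec p_1+\vec p_2-\vec p_3$, and
\[
\int_c\equiv\int\frac{d^dp_2\,d^dp_3}{(2\pi)^{2d}}\,
\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4).
\]

We linearize in the off-diagonal element $f=n_{\up\dn}$. The traces do not change
at first order, and under the integral they can be replaced by $2n_3^\up n_4^\dn$
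and $2\tn_3^\up\tn_4^\dn$. The off-diagonal elements of the two anticommutators
are $f_2(2-s_1)-f_1(2-s_2)$ and $f_1s_2-f_2s_1$. With the molecular field
included, the equation in the Larmor frame reads
\begin{gather}
\Big(\frac{\partial}{\partial t}+\vec v_1\cdot\nabla\Big)f_1
-ig\Big(Mf_1-\Delta_1\!\int\!\frac{d^dp}{(2\pi)^d}\,f\Big)
=-\pi g^2\int_c\,(R_2f_1-R_1f_2),
\label{eq:kin}\\
R_i=n_3^\up n_4^\dn\,(2-s_i)+\tn_3^\up\tn_4^\dn\,s_i>0 .
\label{eq:R}
\end{gather}
Equation (\ref{eq:kin}) retains precession and relaxation each at its leading
order in $g$. The second-order shift of the precession frequency and the
mean-field corrections to the drift terms are omitted, as in the crossover
calculation of Ref.~\cite{GR95}. They are of relative order $g$. Below,
``exact'' refers to solutions of Eq.~(\ref{eq:kin}).

We shall need one identity. Put $\eta=(\epsilon-\mu)/T$, $h=H/2T$ and
$Z=\cosh\eta+\cosh h$, so that $2Zn^{\up,\dn}=e^{-\eta}+e^{\pm h}$. Energy
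conservation gives $\tn_3^\up\tn_4^\dn=e^{\eta_1+\eta_2}n_3^\up n_4^\dn$.
Substitution in (\ref{eq:R}) yields
\begin{align}
\Delta_1R_2&=\frac{\sinh h}{Z_1Z_2}\;n_3^\up n_4^\dn
\left[e^{\eta_1}+e^{\eta_2}+(1+e^{\eta_1+\eta_2})\cosh h\right]\nonumber\\
&=(1-e^{-H/T})\left[n_1^\up n_2^\up\tn_3^\up\tn_4^\dn
+\tn_1^\dn\tn_2^\dn n_3^\up n_4^\dn\right].
\label{eq:balance}
\end{align}
In particular $\Delta_1R_2=\Delta_2R_1$. This is detailed balance in the
transverse channel, and an equivalent relation appears in Ref.~\cite{Enss}.

For a constant gradient along $x$ we set
$f=\Delta(\epsilon)\,[\,G(x)-G'\phi(\epsilon)\cos\psi\,]$, where $G'=dG/dx$ and
$\psi$ is the angle between $\vec p$ and the $x$ axis. By (\ref{eq:balance}) the
term $G\Delta$ drops out of the collision integral. The steady-state equation is
then
\begin{gather}
(\Gamma-V-i\Omega)\,\phi=v,\label{eq:steady}\\
\Gamma(\epsilon_1)=\pi g^2\int_cR_2,\qquad
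(V\phi)(\epsilon_1)=\pi g^2\int_cR_2\cos\theta\;\phi(\epsilon_2),
\label{eq:GV}
\end{gather}
where $\theta$ is the angle between $\vec p_1$ and $\vec p_2$. The rate $\Gamma$
is the mean of the golden-rule inverse lifetimes of the two spin states. The
operator $V$ describes in-scattering. The transverse magnetization is
proportional to $MG$, and the constitutive relation
$J_\perp=-\cD\,\partial M_\perp/\partial x$ gives
\begin{equation}
\cD\equiv\frac{D_\perp}{1-i\xi}=\frac{\av{v\phi}}{d},\qquad
\av{X}\equiv\frac1M\int\frac{d^dp}{(2\pi)^d}\,\Delta\,X .
\label{eq:Ddef}
\end{equation}
Thus $D_\perp=|\cD|^2/{\rm Re}\,\cD$ and $\xi={\rm Im}\,\cD/{\rm Re}\,\cD$.

To do the angular integrals, let $Q=|\vec p_1+\vec p_2|$ and
$k=|\vec p_1-\vec p_2|/2$, and let $\chi$ be the angle between
$\vec p_1+\vec p_2$ and $\vec p_3-\vec p_4$. The integral over $\vec p_3$ leaves
an average over the direction of $\vec p_3-\vec p_4$, multiplied by $m/4\pi$ for
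$d=2$ and by $mk/4\pi^2$ for $d=3$. The final energies are
\begin{equation}
\epsilon_{3,4}=\frac{\epsilon_1+\epsilon_2}{2}\pm u\cos\chi,\qquad
u^2=\Big(\frac{Qk}{2m}\Big)^2
=\frac{(\epsilon_1+\epsilon_2)^2}{4}-\epsilon_1\epsilon_2\cos^2\theta .
\label{eq:kinem}
\end{equation}
It follows that
\begin{equation}
u^2\sin^2\chi=\epsilon_3\epsilon_4-\epsilon_1\epsilon_2\cos^2\theta .
\label{eq:sin}
\end{equation}
All four energies, and hence $R_2$, are unchanged under $\theta\to\pi-\theta$ at
fixed $\chi$. This reflection interchanges $Q$ and $2k$. Only the phase-space
factor $k^{d-2}$ distinguishes the two configurations, so we treat $d=2$ and
$d=3$ separately.

\medskip
\underline{Two Dimensions, Arbitrary $T$ and $H$:}
Changing variables from $\chi$ to $\epsilon_3$ with the help of (\ref{eq:sin}),
we find, for any function $X$ of the energies and of $\cos\theta$,
\begin{equation}
\pi g^2\int_cX=\frac{\lambda^2}{2\pi}\int_0^\infty\!d\epsilon_2
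\int_0^{\epsilon_1+\epsilon_2}\!d\epsilon_3\int
\frac{X\,d\theta}{\sqrt{\epsilon_3\epsilon_4-\epsilon_1\epsilon_2\cos^2\theta}}\,.
\label{eq:meas2}
\end{equation}
The last integral runs over the part of $0<\theta<\pi$ where the root is real.
The measure is even in $\cos\theta$, whereas the integrand of $V$ in
(\ref{eq:GV}) is odd. Therefore
\[
V\equiv0 .
\]
The same argument shows that in-scattering annihilates every distribution $f$
that is odd in $\vec p$. Equation (\ref{eq:steady}) is now algebraic, and
\begin{equation}
\frac{D_\perp}{1-i\xi}=\frac{1}{2\pi M}\int_0^\infty d\epsilon\;
\frac{\epsilon\,[n^\up(\epsilon)-n^\dn(\epsilon)]}{\Gamma(\epsilon)-igM}\,.
\label{eq:D2}
\end{equation}
The $\theta$ integral for $\Gamma$ is a complete elliptic integral $\mathbf K$.
With $\Pi_<$ and $\Pi_>$ the smaller and the larger of $\epsilon_1\epsilon_2$ and
$\epsilon_3\epsilon_4$,
\begin{equation}
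\Gamma(\epsilon_1)=\frac{\lambda^2}{\pi}\int_0^\infty\!d\epsilon_2
\int_0^{\epsilon_1+\epsilon_2}\!d\epsilon_3\;
\frac{R_2}{\sqrt{\Pi_>}}\;\mathbf K\!\left(\sqrt{\Pi_</\Pi_>}\right),
\label{eq:G2}
\end{equation}
where the argument of $\mathbf K$ is the modulus.

Equations (\ref{eq:D2}) and (\ref{eq:G2}) hold for all $T$, $H$ and $\xi$.
Physically, a collision with a co-moving partner returns some of the spin current
that it removes, and a collision with a counter-moving partner removes an extra
amount. In two dimensions these corrections cancel for every pair of energies. At
$H=0$, spin-rotation invariance makes the longitudinal and transverse equations
identical. We thus also obtain $D_\parallel=\frac12\av{v^2/\Gamma}$ for the
unpolarized gas at every temperature.

\medskip
\underline{Three Dimensions, Arbitrary $T$ and $H$:}
Here $d(\cos\chi)=d\epsilon_3/u$ and $d(\cos\theta)=Q\,dQ/p_1p_2$, so that
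\begin{equation}
\pi g^2\int_cX=\frac{ma^2}{\pi p_1}\int d\epsilon_2\,d\epsilon_3
\int_{p_>-p_<}^{p_>+p_<}X\,dQ ,
\label{eq:meas3}
\end{equation}
with the same energy limits as in (\ref{eq:meas2}). The momenta $p_<$ and $p_>$
are the smallest and the largest of $p_1,\dots,p_4$. To obtain the limits on $Q$,
note that (\ref{eq:sin}) requires
$|Q^2-p_1^2-p_2^2|\le2\min(p_1p_2,p_3p_4)$. Since $p_1^2+p_2^2=p_3^2+p_4^2$, the
pair with the smaller product is $(p_<,p_>)$.

Writing $\cos\theta=(Q^2-p_<^2-p_>^2)/2p_1p_2$, we have $\int dQ=2p_<$ and
$\int\cos\theta\,dQ=-2p_<^3/(3p_1p_2)$. Hence
\begin{align}
\Gamma(\epsilon_1)&=\frac{2ma^2}{\pi}\int d\epsilon_2\,d\epsilon_3\;
\frac{p_<}{p_1}\,R_2,\label{eq:G3}\\
(V\phi)(\epsilon_1)&=-\frac{2ma^2}{\pi}\int d\epsilon_2\,d\epsilon_3\;
\frac{p_<}{p_1}\,R_2\;\frac{p_<^2}{3p_1p_2}\;\phi(\epsilon_2).\label{eq:V3}
\end{align}
Energy kernels like those in (\ref{eq:G2}), (\ref{eq:G3}) and (\ref{eq:V3}) are
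familiar from isotropic kinetic equations in other fields~\cite{kernels}. What
matters here is that the extra factor in (\ref{eq:V3}) never exceeds $1/3$.

Introduce the norm $\|\phi\|^2=\av{\Gamma|\phi|^2}$ and the positive measure
\[
d\nu=\frac{m^2a^2}{\pi^3M}\;\Delta_1R_2\,p_<\;
d\epsilon_1\,d\epsilon_2\,d\epsilon_3 .
\]
By (\ref{eq:balance}), $d\nu$ is symmetric under $1\leftrightarrow2$. By
(\ref{eq:G3}), $\int d\nu\,X(\epsilon_1)=\av{\Gamma X}$. For any two functions
$w$ and $\phi$,
\begin{equation}
\av{w\,V\phi}=-\frac13\int d\nu\;\frac{p_<^2}{p_1p_2}\,
w(\epsilon_1)\,\phi(\epsilon_2).
\label{eq:form}
\end{equation}
So $V$ is symmetric, and the Cauchy--Schwarz inequality gives
\begin{equation}
|\av{w\,V\phi}|\le\tfrac13\,\|w\|\,\|\phi\| .
\label{eq:third}
\end{equation}
The constant cannot be lowered, because equality is approached for constant $w$
and $\phi$ when $T,H\ll\epsilon_F$. In that limit it is the $1/3$ in the
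Brooker--Sykes coefficient $C(-1/3)$ of Ref.~\cite{GR95}.

Inequality (\ref{eq:third}) is equivalent to
$\|\Gamma^{-1}V\phi\|\le\|\phi\|/3$. Since $|\Gamma-i\Omega|\ge\Gamma$ at every
energy, the operator $(\Gamma-i\Omega)^{-1}V$ also has norm at most $1/3$.
Equation (\ref{eq:steady}) therefore has a unique solution of finite norm,
$\phi=\sum_j\phi_j$, and
\begin{equation}
\frac{D_\perp}{1-i\xi}=\sum_{j=0}^\infty\cD_j,\qquad
\cD_j=\frac{\av{v\phi_j}}{3},\qquad
\phi_0=\frac{v}{\Gamma-i\Omega},\qquad
\phi_{j+1}=\frac{V\phi_j}{\Gamma-i\Omega}\,.
\label{eq:series}
\end{equation}

An error bound relative to $|\cD|$ would not be enough. At large $\xi$ the
coefficient $D_\perp$ depends on the small real part of $\cD$, so the error must
be compared with ${\rm Re}\,\cD$. Observe that
\[
\|\phi_0\|^2=\Big\langle\frac{v^2\,\Gamma}{\Gamma^2+\Omega^2}\Big\rangle
=3\,{\rm Re}\,\cD_0,\qquad
\cD_j=\tfrac13\av{\phi_0V\phi_{j-1}}\quad(j\ge1).
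\]
With $\|\phi_j\|\le3^{-j}\|\phi_0\|$ and (\ref{eq:third}), this gives
$|\cD_j|\le3^{-j}\,{\rm Re}\,\cD_0$ for $j\ge1$. Summing over $j\ge1$ shows that
${\rm Re}\,\cD\ge\frac12{\rm Re}\,\cD_0$. Summing over $j>N$ bounds the remainder
by $\frac12\,3^{-N}{\rm Re}\,\cD_0$. Consequently,
\begin{equation}
\Big|\cD-\sum_{j=0}^N\cD_j\Big|\le3^{-N}\,{\rm Re}\,\cD
\qquad\text{for all $T$, $H$ and $\xi$.}
\label{eq:error}
\end{equation}

Let $\delta=3^{-N}$ with $N\ge1$. The partial sum gives $D_\perp$ up to a factor
between $(1-\delta)^2/(1+\delta)$ and $(1+\delta)^2/(1-\delta)$, and it gives
$\xi$ to within $\delta\sqrt{1+\xi^2}/(1-\delta)$. The symmetry of $V$ also
implies $\cD_{i+j+1}=\av{\phi_iV\phi_j}/3$. The three functions $\phi_0$,
$\phi_1$, $\phi_2$ thus determine the sum up to $N=5$. They fix $D_\perp$ to
better than $1.3\%$ everywhere in the $(T,H)$ plane.

\medskip
\underline{High-Field Behavior, $|\xi|\gg1$:}
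In both dimensions $\Gamma-V$ is symmetric and positive. Its spectral
representation shows that, at large $|\Omega|$,
$\,{\rm Im}\,\cD\simeq\av{v^2}/(\Omega d)$ and
${\rm Re}\,\cD\simeq\av{v(\Gamma-V)v}/(\Omega^2d)$. Thus
\begin{equation}
D_\perp=\frac{\av{v^2}\tau_D}{d},\qquad\xi=\Omega\tau_D,\qquad
\frac1{\tau_D}=\frac{\av{v(\Gamma-V)v}}{\av{v^2}}\,.
\label{eq:high}
\end{equation}
This is the variational formula of Refs.~\cite{Jeon,Mullin,Enss}. We evaluate it
in three cases.

(i) \emph{Three dimensions, finite polarization, $T\ll H,\mu_\dn$.} Insert
(\ref{eq:G3}) and (\ref{eq:V3}) in (\ref{eq:high}) and symmetrize in
$1\leftrightarrow2$. With $E=\epsilon_1+\epsilon_2$ and $\epsilon_<=p_<^2/2m$,
\begin{equation}
\frac1{\tau_D}=\frac{2ma^2}{\pi}\,
\frac{I}{\int_0^\infty\epsilon^{3/2}\Delta\,d\epsilon}\,,\qquad
I=\int d\epsilon_1\,d\epsilon_2\,d\epsilon_3\;\Delta_1R_2\,
\sqrt{\epsilon_<}\,\Big(\frac E2+\frac{\epsilon_<}{3}\Big).
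\label{eq:tau3}
\end{equation}
Now use the second form of (\ref{eq:balance}), dropping $e^{-H/T}$. In both of
its terms, $\epsilon_4$ can exceed $\epsilon_<$ only if two of the energies lie
within $O(T)$ of the same Fermi level, and the excess is then $O(T)$. Replacing
$\epsilon_<$ by $\epsilon_4\equiv z$ therefore changes $I$ by $O(T^3)$.

At fixed $z$, the other three occupation factors have the form
$(1+e^{-\omega_i/T})^{-1}$. The sum $y=\omega_1+\omega_2+\omega_3$ equals
$\mu_\up-z$ in the first term and $z+\mu_\up-2\mu_\dn$ in the second. The
integral of their product is the standard one,
\[
Y(y)=\frac{y^2+\pi^2T^2}{2(1+e^{-y/T})}\,.
\]
In the two terms $E=z+\mu_\up\pm\omega_3$, and by symmetry $\omega_3$ can be
replaced by $y/3$. Hence
\begin{align}
I=\frac13\int_0^\infty dz\,\sqrt z\,\Big[&\,2(\mu_\up+z)\,\tn^\dn(z)\,Y(\mu_\up-z)
\nonumber\\
&+(\mu_\up+\mu_\dn+2z)\,n^\dn(z)\,Y(z+\mu_\up-2\mu_\dn)\Big]+O(T^3).
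\label{eq:I1d}
\end{align}
To this accuracy the denominator of $Y$ acts as a step function, and $n^\dn$ is
treated by the Sommerfeld expansion. With $t=\sqrt{\mu_\dn/\mu_\up}$ and
$t_+=\max(2t^2-1,0)$, the result is
\begin{gather}
\frac1{\tau_D}=\frac{2ma^2}{\pi}\;
\frac{\mu_\up^2\,I_0(t)+\pi^2T^2I_2(t)}
{\frac25(1-t^5)+\frac14(\pi T/\mu_\up)^2(1-t)}+O(T^3),\label{eq:T2}\\
I_0=\frac{64}{945}-\frac{t^3(1-t^2)(5+2t^2+17t^4)}{45}
-\frac{8(1+7t^2)\,t_+^{7/2}}{945}\,,\nonumber\\
I_2=\frac{16}{45}+\frac{t(1-t^4)}{6}-\frac{(1-t^2)^3}{72\,t}
-\frac{(17t^2-1)\,t_+^{3/2}}{45}\,.\nonumber
\end{gather}

Two known results provide checks. At $T=0$, Eq.~(\ref{eq:T2}) coincides with
Eq.~(29) of Ref.~\cite{GR98}. For $t\to1$ we have $I_0\simeq\frac49(1-t^2)^3$ and
$I_2\simeq\frac{16}9(1-t^2)$, which gives the rate
$(8ma^2/9\pi)(H^2+4\pi^2T^2)$ of Ref.~\cite{GR95}. The function $I_2$, which
extends the thermal term to finite polarization, appears to be new.

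(ii) \emph{Two dimensions, $T,H\ll\epsilon_F$.} All four energies are close to
$\epsilon_F$, and
$\Pi_>-\Pi_<=|(\epsilon_1-\epsilon_3)(\epsilon_1-\epsilon_4)|$. The logarithmic
asymptote of $\mathbf K$ gives
\begin{equation}
\frac{\mathbf K}{\sqrt{\Pi_>}}\simeq\frac1{2\epsilon_F}
\left[\ln\frac{4\epsilon_F}{|\epsilon_1-\epsilon_3|}
+\ln\frac{4\epsilon_F}{|\epsilon_1-\epsilon_4|}\right].
\label{eq:log}
\end{equation}
Here $1/\tau_D=\av{\Gamma}$ and $\int\Delta\,d\epsilon=H$. Let
$b(\omega)=\omega/(1-e^{-\omega/T})$, which is the integral of
$n(\epsilon)\,\tn(\epsilon+\omega)$ for one spin species. The two terms of
(\ref{eq:balance}) and the two logarithms give four equal contributions, so that
\[
\frac H{\tau_D}=\frac{2\lambda^2}{\pi\epsilon_F}\,(1-e^{-H/T})
\int_{-\infty}^\infty d\omega\;b(\omega)\,b(H-\omega)\,
\ln\frac{4\epsilon_F}{|\omega|}\,.
\]
Since $(1-e^{-H/T})\int b(\omega)b(H-\omega)\,d\omega=H(H^2+4\pi^2T^2)/6$, we
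obtain
\begin{equation}
D_\perp=\frac{3\pi\epsilon_F^2}
{m\lambda^2\,(H^2+4\pi^2T^2)\,\ln(4\epsilon_F/\bar\omega)}\,,\qquad
\ln\bar\omega=\frac{\int b(\omega)b(H-\omega)\ln|\omega|\,d\omega}
{\int b(\omega)b(H-\omega)\,d\omega}\,.
\label{eq:high2}
\end{equation}
This includes the constant under the logarithm for any $H/T$. For $T\ll H$ the
weight is $\omega(H-\omega)$ on $0<\omega<H$, and $\bar\omega=e^{-5/6}H$. For
$H\ll T$ we differentiate
$\int_0^\infty x^r\,dx/[4\sinh^2(x/2)]=r!\,\zeta(r)$ at $r=2$ and find
\[
\bar\omega=T\exp\left[\tfrac32-\gamma_E+\zeta'(2)/\zeta(2)\right]\approx1.42\,T ,
\]
where $\gamma_E$ is Euler's constant.

(iii) \emph{Two dimensions, full polarization, $T\to0$.} Now $n^\dn=0$ and
$R_2=n_2^\up\tn_3^\up$. An elastic collision of equal masses interchanges the
components of the two momenta along some unit vector $\vec e$. In two dimensions,
averaging over $\chi$ is the same as averaging over $\vec e$.

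Let $p_\up$ be the Fermi momentum and $|\vec p_1\cdot\vec e\,|=yp_\up$. Particle 2
must start inside the Fermi disc and end outside it. This confines $\vec p_2$ to
two circular segments of total area $2p_\up^2A(y)$, with
$A=\arcsin y-y\sqrt{1-y^2}$. So $\Gamma$ is $\lambda^2\mu_\up$ times the average
of $A$ over $\vec e$. In the average over $\vec p_1$ we may hold $\vec e$ fixed
and integrate the weight $p_1^2$ over the component normal to it. This gives
\[
\frac1{\tau_D}=\frac{8\lambda^2\mu_\up}{3\pi}\int_0^1dy\,(1+2y^2)\sqrt{1-y^2}\,A(y)
=\Big(\frac\pi4-\frac{16}{9\pi}\Big)\lambda^2\mu_\up .
\]
With $\av{v^2}=\mu_\up/m$ and $\Omega=\lambda\mu_\up$, we find the
density-independent expressions
\begin{equation}
D_\perp=\frac{18\pi}{9\pi^2-64}\,\frac1{m\lambda^2}\approx\frac{2.28}{m\lambda^2}\,,
\qquad\xi=\frac{36\pi}{9\pi^2-64}\,\frac1\lambda\,.
\label{eq:full}
\end{equation}

\medskip
\underline{Crossover and Low-Field Behavior, $|\xi|\lesssim1$:}
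At weak coupling this region lies at $H\ll T$, whatever the temperature. In three
dimensions it is covered by (\ref{eq:series}). For $T\ll\epsilon_F$,
Eq.~(\ref{eq:steady}) becomes the equation solved in Ref.~\cite{GR95}.

In two dimensions, Eq.~(\ref{eq:D2}) shows that the second crossover is due
entirely to the energy dependence of $\Gamma$. As $|\xi|$ grows from zero to
infinity at $H\ll T$, the ratio $D_\perp/D_\parallel$ changes from $1$ to
\begin{equation}
\frac{\av{v^2}^2}{\av{v^2\Gamma}\av{v^2/\Gamma}}\le1 ,
\label{eq:ratio}
\end{equation}
with equality only for constant $\Gamma$.

In the Boltzmann limit $R_2\to s_2$, and
$\Gamma=\pi^2\lambda^2(N_\up+N_\dn)/m$ is indeed constant, as for Maxwell
molecules. Then $D_\perp=T/[\pi^2\lambda^2(N_\up+N_\dn)]$ for every $\xi$, which
is the weak-coupling form of the classical result~\cite{Bruun}. The second
crossover therefore disappears at high temperature.

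In the degenerate limit, set $\cL=\ln[\epsilon_F/\max(T,H)]$. To leading order in
$1/\cL$, Eqs.~(\ref{eq:G2}) and (\ref{eq:log}) give
\[
\Gamma=\frac{\lambda^2\cL}{\pi\epsilon_F}\sum_{\sigma=\up,\dn}
\big[Y(\epsilon-\mu_\sigma)+Y(\mu_\sigma-\epsilon)\big]
=\frac{\lambda^2\cL\,T^2}{\pi\epsilon_F}\,(\eta^2+h^2+\pi^2).
\]
The integral (\ref{eq:D2}) is then a sum over the poles of the Fermi functions.
In terms of the digamma function $\Psi$,
\begin{gather}
\frac{D_\perp}{1-i\xi}=\frac{\pi\epsilon_F^2}{m\lambda^2\cL\,T^2}\;
\frac{\Psi\big(\frac12+\frac{\beta+ih}{2\pi}\big)
-\Psi\big(\frac12+\frac{\beta-ih}{2\pi}\big)}{2ih\beta}\,,
\label{eq:digamma}\\
\beta^2=\pi^2+h^2-\frac{i\pi\epsilon_FH}{\lambda\cL\,T^2}\,,\qquad
{\rm Re}\,\beta>0 .\nonumber
\end{gather}
The same function occurs in the optical conductivity of a local Fermi
liquid~\cite{Berthod}. Here it describes both crossovers at once.

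For $H\to0$ the last fraction in (\ref{eq:digamma}) tends to
$\Psi'(1)/2\pi^2=1/12$. This gives
$D_\parallel=\pi\epsilon_F^2/(12m\lambda^2\cL T^2)$, in accord with the $T^2\ln T$
law of Ref.~\cite{Miyake}. Comparison with (\ref{eq:high2}) shows that the ratio
(\ref{eq:ratio}) tends to $9/\pi^2\approx0.912$ as $T/\epsilon_F\to0$. The
three-dimensional value is $0.890$~\cite{GR95}.

\medskip
These results are limited by the assumptions behind Eq.~(\ref{eq:kin}). The
interaction must be weak and of short range, and the gas must be in its normal
phase. In two dimensions we also need $|\lambda|\cL\ll1$, so that the Cooper
channel does not renormalize the amplitude. The dependence of the full $T$-matrix
on the relative momentum breaks the symmetry $Q\leftrightarrow2k$ and restores $V$
at relative order $\lambda$. At strong coupling our formulas do not replace the
variational treatment of Ref.~\cite{Enss}. As in Ref.~\cite{GR98}, the limit
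$T\to0$ refers to the hydrodynamic regime of the kinetic equation, and we do not
address the objections to that description raised by Fomin~\cite{Fomin}.

Two kinds of experiment fall outside the degenerate three-dimensional theory. In
very dilute $^3$He--$^4$He mixtures~\cite{Candela} the polarization was
substantial and the second crossover occurred outside the degenerate regime, which
prevented a quantitative comparison in Ref.~\cite{GR95}. Equation
(\ref{eq:series}) applies under those conditions, to the extent that the $s$-wave
approximation does. Spin-echo measurements on two-dimensional atomic
gases~\cite{atoms} start from full polarization and are made at temperatures that
are an appreciable fraction of $\epsilon_F$. Equation (\ref{eq:D2}) gives their
weak-coupling limit for a uniform gas. We have not fitted either set of data.

The approach to the steady state follows from the same equations. A deviation
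$\delta\phi$ obeys $\partial_t\,\delta\phi=-(\Gamma-V-i\Omega)\,\delta\phi$. In two
dimensions $\delta\phi(\epsilon,t)=\delta\phi(\epsilon,0)\,e^{-(\Gamma-i\Omega)t}$,
so each energy relaxes independently and the slowest rate is
$\Gamma_{\min}=\inf_\epsilon\Gamma$. For $T,H\ll\epsilon_F$ this equals
$3/(4\tau_D)$ to logarithmic accuracy. In three dimensions (\ref{eq:third}) gives
$\partial_t\av{|\delta\phi|^2}\le-\frac43\av{\Gamma|\delta\phi|^2}$. The transient
current thus decays at a rate of at least $\frac23\Gamma_{\min}$ at every
temperature and polarization.

\end{document}
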